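\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}

\title[Classification of weighted three-manifolds]{Mean convex exhaustions and the classification\\ of three-manifolds of non-negative\\ $N$-weighted Ricci curvature}
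\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify, up to diffeomorphism, complete three-dimensional weighted manifolds of non-negative $N$-weighted Ricci curvature, for every finite $N\geq 3$ and with no assumption on the weight. In particular, the Milnor conjecture holds for them, although the Schoen-Yau theorem fails for every $N>3$. The main tool works in all dimensions: under the same curvature bound, a non-parabolic $n$-manifold has a strictly mean convex exhaustion, and hence a decomposition into handles of index at most $n-2$.
\end{abstract}
\maketitle

\section{Introduction}
A \textit{weighted manifold} $(M,g,f)$ consists of a connected $n$-dimensional Riemannian manifold and a smooth function on it. It carries the measure $m_f:=\e^{-f}v_g$ and the \textit{$N$-weighted Ricci curvature}
\[
\Ric^N_f:=\Ric+\Hess f-\frac{\d f\otimes \d f}{N-n},
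\]
where $f$ is required to be constant if $N=n$. This article concerns the topology of complete weighted manifolds satisfying the curvature-dimension condition
\begin{equation}\label{eq:CD}
\Ric^N_f\geq 0\quad\text{for some } N\in[n,+\infty).
\end{equation}

\subsection{Background in dimension three}
Schoen-Yau \cite{SY} proved that a complete open three-manifold of positive Ricci curvature is diffeomorphic to $\R^3$. For non-negative Ricci curvature, Liu \cite{Liu1} showed that the only alternative is a splitting of the universal cover. Thus the Milnor conjecture on the finite generation of the fundamental group holds in dimension three (see Pan \cite{Pan} for another proof). It fails in higher dimensions by the works of Bru\`e-Naber-Semola \cite{BNS} and Wu-Yan \cite{WY}. Cucinotta-Magnabosco-Semola \cite{CMS} have extended Liu's theorem to non-collapsed $\mathrm{RCD}(0,3)$ spaces.

In the weighted case, partial classifications were obtained by Liu \cite{Liu2} under $\Ric^\infty_f\geq 0$, and by Fujitani-Sakurai \cite[Theorem 3.5]{FS} under $\Ric^1_f\geq 0$. These curvature bounds are weaker than \eqref{eq:CD}, but both works need $f$ to be bounded. Boundedness gives $f$-area-minimizing surfaces quadratic area growth, so that the stability inequality can be used. Carron \cite{Ca} has treated certain weights arising from a spectral condition, under a Sobolev inequality and an integral curvature bound. We determine the topology under \eqref{eq:CD} for arbitrary $f$.

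\begin{thm}\label{thm:3D}
Let $(M,g,f)$ be a three-dimensional complete weighted manifold satisfying \eqref{eq:CD}. Then one of the following holds:
\begin{enumerate}
\item the universal cover is a Riemannian product $\R\times\Sigma$, and the lift of $f$ is constant along $\R$;
\item $M$ is diffeomorphic to a spherical space form;
\item $M$ is diffeomorphic to $\R^3$ or to an $\R^2$-bundle over $\Sph^1$.
\end{enumerate}
In every case, $M$ admits a complete metric of non-negative sectional curvature. In particular, $\pi_1(M)$ is finitely generated.
\end{thm}

The list is longer than the unweighted one. For every $N>3$, the manifold $\R^2\times\Sph^1$ has a complete weighted metric with $\Ric_f^N>0$, which is foliated by $f$-area-minimizing planes (Proposition \ref{prop:example}). Hence the Schoen-Yau type criterion, on which \cite{SY}, \cite{Liu1}, \cite{Liu2} and \cite{FS} are based, is false in our setting.

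\subsection{Mean convex exhaustions}
We replace that criterion by a result valid in all dimensions. Fix $o\in M$, and set $B_r:=B_r(o)$ and $V(r):=m_f(B_r)$. We call $M$ \textit{non-parabolic} if
\[
\int^{\infty}_1\frac{r}{V(r)}\,\d r<+\infty,
\]
and \textit{parabolic} otherwise. Under \eqref{eq:CD}, non-parabolicity is equivalent to the existence of a positive Green function for $\Delta_f:=\Delta-\langle\nabla f,\nabla\cdot\rangle$.

\begin{thm}\label{thm:exh}
Let $(M,g,f)$ be an $n$-dimensional complete non-parabolic weighted manifold satisfying \eqref{eq:CD}. Then the following hold:
\begin{enumerate}
\item for each compact $K\subset M$, the compact immersed $f$-minimal hypersurfaces with boundary in $K$ all lie in one compact set;
\item there is a proper Morse function $u:M\to[0,+\infty)$ such that $\Delta_fu>\Hess u(e,e)$ for every unit vector $e$.
\end{enumerate}
In particular, $M$ has a handle decomposition with handles of index at most $n-2$.
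\end{thm}

To our knowledge, this is new even for constant $f$. Shen \cite{Shen} obtained the bound on the index for positive Ricci curvature, assuming that the Busemann function is proper (see also \cite{AY}, and \cite{Xu} for the weighted setting). Pan-Wei \cite{PW} showed that properness can fail. Mean convex Morse functions on general manifolds have been studied by Gromov \cite{Gr2}. The Riemannian Schwarzschild metric on $\R^2\times\Sph^{n-2}$ shows that $n-2$ is optimal. The cylinder $\R\times\Sph^{n-1}$ shows that non-parabolicity cannot simply be dropped. For $n\geq4$, we do not know whether it can be replaced by the positivity of $\Ric_f^N$.

\subsection{Strategy}
In Section \ref{sec:pre}, we collect facts from comparison geometry. In Section \ref{sec:hull}, we prove Theorem \ref{thm:exh}. We bound the capacity of a domain by its total mean curvature. As a result, a minimal hypersurface with boundary in $K$ has capacity bounded in terms of $K$ alone. On the other hand, its capacity is large if it reaches far from $K$. This proves (1), and a duality argument yields (2).

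In Section \ref{sec:3D}, we prove Theorem \ref{thm:3D}. After Section \ref{sec:hull}, it remains to treat a parabolic end whose diameter grows linearly. Unless $M\cong\R^3$, we show that such an end collapses along essential loops at some large scale. The collapse then persists at all larger scales, and makes the end Seifert fibered.

\section{Preliminaries}\label{sec:pre}
Until Subsection \ref{subsec:end}, $(M,g,f)$ is complete, non-compact and satisfies \eqref{eq:CD}. We write $|x|:=d(o,x)$, and $d_Z$ for the distance from a set $Z$, with $d_\emptyset:=+\infty$. We set $\Div_f:=\Div-\langle\nabla f,\cdot\rangle$. The weighted mean curvature of the boundary of a domain is $H_f:=H-\langle\nabla f,\nu\rangle$, where $\nu$ is the outer unit normal. A hypersurface is \textit{$f$-minimal} if $H_f\equiv0$. Integrals with no indicated measure are taken with respect to the weighted volume or area.

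\subsection{Comparison geometry}
We use the following standard consequences of \eqref{eq:CD} (see \cite{Q}, \cite{FLZ}, \cite{SC}). We have $\Delta_fd_x\leq (N-1)/d_x$. The ratio $m_f(B_r(x))/r^N$ is non-increasing, and this also holds for relatively compact balls in an incomplete manifold. If $M$ contains a line, then it splits off a factor $\R$ along which $f$ is constant. Balls satisfy the scale invariant $L^1$-Poincar\'e inequality, and the heat kernel of $\Delta_f$ satisfies
\begin{equation}\label{eq:heat}
p_t(x,y)\leq C\,m_f(B_{\sqrt t}(x))^{-1}.
\end{equation}
We also need the gradient estimate of Dung-Dat \cite[Theorem 1.1]{DD}: if $p>1$ and $v$ is a positive solution of $\Div_f(|\nabla v|^{p-2}\nabla v)=0$ on $B_r(x)$, then
\begin{equation}\label{eq:grad}
|\nabla\log v|\leq C_{p,n,N}/r\quad\text{on } B_{r/2}(x).
\end{equation}

The next result is the weighted form of the Margulis lemma of Kapovitch-Wilking \cite{KW}. It follows from the work of Breuillard-Green-Tao \cite{BGT} (see \cite[Appendix A]{CMS}).
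\begin{prop}\label{prop:Margulis}
There is $\lambda=\lambda(N)\in(0,1)$ such that, for all $x\in M$ and $s>0$, the image of $\pi_1(B_{\lambda s}(x))\to\pi_1(B_s(x))$ is finitely generated and virtually nilpotent.
\end{prop}

Short loops propagate by a familiar packing argument.
\begin{lem}\label{lem:pack}
Let $U\supset B_{10s}(x)$ be a connected open set, and let $\delta\in(0,1]$. Suppose that a loop $c$ at $x$ has length at most $\delta s$ and infinite order in $\pi_1(U)$. Then at each $y\in B_s(x)$ there is a loop of length at most $10\delta^{1/N}s$ that is not contractible in $U$.
\end{lem}
\begin{proof}
Take lifts $\tilde x,\tilde y$ to the universal cover of $U$ at distance less than $s$. The points $c^k\tilde y$ with $0\leq k\leq1/\delta$ are distinct and lie within $3s$ of $\tilde y$. Let $2\rho$ be their least mutual distance. The $\rho$-balls about them are disjoint, have equal measure and lie in $B_{5s}(\tilde y)$. Hence $1/\delta\leq(5s/\rho)^N$.
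\end{proof}

\subsection{Asymptotic cones}\label{subsec:cones}
Let $r_i\to+\infty$. A subsequence of $(M,r_i^{-1}d,m_f/V(r_i),o)$ converges to an $\mathrm{RCD}(0,N)$ space $M_\infty$, called an \textit{asymptotic cone}. There is an integer $k$, the \textit{essential dimension}, such that the tangent cone of $M_\infty$ is $\R^k$ almost everywhere (\cite{BS}). We use three further results.
\begin{enumerate}
\item[(A1)] Geodesics in $M_\infty$ do not branch (Deng \cite{De}).
\item[(A2)] If $k\leq2$, then $M_\infty$ is a topological $k$-manifold, possibly with boundary (Kitabeppu-Lakzian \cite{KL} for $k=1$, Bru\`e-Deng \cite{BD} for $k=2$).
\item[(A3)] Let $k\geq3$ and $\delta>0$. Then there is $s>0$ with the following property. For large $i$, there are a ball $B_{2sr_i}(x_i)\subset B_{r_i}$ and a map $\Phi:B_{2sr_i}(x_i)\to\R^3$ such that $\Delta_f\Phi=0$, $|\nabla\Phi|\leq C_N$ and
\[
\fint_{B_{sr_i}(x_i)}|\langle\nabla\Phi_a,\nabla\Phi_b\rangle-\delta_{ab}|\leq\delta\quad(1\leq a,b\leq 3).
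\]
These are the splitting maps of Cheeger-Colding near a regular point (see \cite{BPS} for the present setting).
\end{enumerate}
We need (A2) and (A3) only when $M$ is parabolic and simply connected. In particular, the finite generation of $\pi_1(M)$ does not depend on them.

\section{Convex hull property and its application to exhaustions}\label{sec:hull}

\subsection{Capacity estimate of P\'olya-Szeg\H{o} type}
In this subsection, $M$ is non-parabolic. For a compact set $Z$, let $\Cp(Z)$ be the infimum of $\int|\nabla\varphi|^2$ over compactly supported Lipschitz functions $\varphi:M\to[0,1]$ equal to $1$ near $Z$. We set
\[
\eps(R):=\Big(\int_{R/2}^\infty\frac{r}{V(r)}\,\d r\Big)^{1/2}.
\]
Then $\eps(R)\to0$ as $R\to+\infty$, and $R^2/V(R)\leq C\eps(R)^2$.

\begin{lem}\label{lem:mean}
Every compactly supported Lipschitz function $\varphi\geq0$ satisfies
\[
\fint_{B_R}(\varphi+R|\nabla\varphi|)\leq C\eps(R)\|\nabla\varphi\|_{L^2}.
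\]
In particular, compact sets of positive measure have positive capacity.
\end{lem}
\begin{proof}
The gradient term is handled by the Cauchy-Schwarz inequality. For $h:=1_{B_R}/V(R)$, the spectral theorem gives
\[
\langle\varphi,h\rangle^2\leq\|\nabla\varphi\|^2_{L^2}\int_0^\infty\langle\e^{t\Delta_f}h,h\rangle\,\d t.
\]
The integrand is always at most $1/V(R)$. For $t\geq R^2$, it is at most $C/V(\sqrt t)$ by \eqref{eq:heat}.
\end{proof}

Estimates of capacity by total mean curvature go back to P\'olya-Szeg\H{o} \cite{PS}. They have been derived from the inverse mean curvature flow by Bray-Miao \cite{BM} and Freire-Schwartz \cite{FrS}. As in Moser \cite{Mo} and Agostiniani-Fogagnolo-Mazzieri \cite{AFM}, we use $p$-harmonic functions in place of that flow.

\begin{prop}\label{prop:cap}
Every compact smooth domain $\Omega\subset M$, connected or not, satisfies
\[
\Cp(\Omega)\leq2\int_{\partial\Omega}(H_f)_+.
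\]
\end{prop}
\begin{proof}
We may fill in the bounded components of $M\setminus\Omega$. Let $p\in(1,3/2)$ and $q:=p-1$. Let $v$ be the increasing limit of the weighted $p$-capacitary potentials of $\Omega$ in an exhaustion of $M$. It is positive, equals $1$ on $\Omega$, and solves $\Div_f(|\nabla v|^{p-2}\nabla v)=0$ outside $\Omega$. Its energy $c_p:=\int|\nabla v|^p$ stays bounded as $p\to1$, by comparison with a fixed test function.

We apply the Poincar\'e inequality on the balls $B_{2^jR}$ to the approximating potentials, and sum over $j$. Since $V(r)\geq cr^2$ for $r\geq1$, this gives $\fint_{B_R}v\leq CR^{1-2/p}$. By \eqref{eq:grad}, it follows that $v\to0$ at infinity, and $|\nabla v|\leq v$ outside a compact set. Testing the equation with functions of $v$, we obtain
\begin{equation}\label{eq:flux}
\int\psi(v)|\nabla v|^p=c_p\int_0^1\psi(t)\,\d t\quad\text{for all measurable }\psi\geq0.
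\end{equation}

Let $\theta\geq0$ be a smooth function that vanishes on $(-\infty,\tau]$ for some $\tau>0$, with $\theta(1)=1$. We claim that
\begin{equation}\label{eq:Reilly}
\frac qp\Big(-\int_{M\setminus\Omega}\theta''(v)|\nabla v|^{2p}+\theta'(1)\int_{\partial\Omega}|\nabla v|^{2q+1}\Big)\leq\int_{\partial\Omega}H_f|\nabla v|^{2q}.
\end{equation}
Take a compact smooth domain $D$ whose interior contains $\{v\geq\tau/2\}$. For $\delta>0$, let $w$ solve
\[
\Div_f\xi=0,\qquad\xi:=(\delta+|\nabla w|^2)^{(p-2)/2}\nabla w
\]
on $D\setminus\Omega$, with the boundary values of $v$. Then $w\leq 1$ is smooth up to $\partial\Omega$. By the uniform $C^{1,\alpha}$ estimate of \cite{Lie}, it converges to $v$ in $C^1$ up to the boundary as $\delta\to0$. In particular, $\theta(w)$ vanishes near $\partial D$ for small $\delta$.

The endomorphism $\nabla\xi$ is the product of a positive definite symmetric one and $\Hess w$. It therefore has real eigenvalues, and
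\[
\Div_f(\nabla_\xi\xi)=\tr(\nabla\xi\circ\nabla\xi)+\Ric^\infty_f(\xi,\xi)\geq0.
\]
On $\partial\Omega$ we have $\xi=-|\xi|\nu$, so that $\Div_f\xi=0$ gives $\langle\nabla_\xi\xi,\nu\rangle=-H_f|\xi|^2$. Moreover,
\[
\langle\nabla_\xi\xi,\nabla w\rangle=\langle\xi,\nabla E\rangle,\quad\text{where }E:=\langle\xi,\nabla w\rangle-\tfrac1p(\delta+|\nabla w|^2)^{p/2}.
\]
The divergence theorem for $\theta(w)\nabla_\xi\xi$, and then for $\theta'(w)E\xi$, yields
\[
\int_{\partial\Omega}H_f|\xi|^2\geq\int_{D\setminus\Omega}\theta'(w)\langle\xi,\nabla E\rangle=-\int_{D\setminus\Omega}\theta''(w)E\langle\xi,\nabla w\rangle+\theta'(1)\int_{\partial\Omega}E|\xi|.
\]
As $\delta\to0$ we have $E\to(q/p)|\nabla v|^p$, and \eqref{eq:Reilly} follows.

We now take $\theta(t)=t^{2q}\chi(t/\tau)$, where $\chi$ increases from $0$ to $1$ on $[1,2]$. For small $\tau$, the terms containing derivatives of $\chi$ are bounded by
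\[
C\tau^{2q-2}\int_{\{\tau<v<2\tau\}}|\nabla v|^{2p}\leq C\tau^{2q-2+p+1}=C\tau^{3q},
\]
in view of \eqref{eq:flux} and $|\nabla v|\leq v$. Set $\kappa:=2q/p$ and $u:=v^\kappa$, so that $|\nabla u|^{2p}=\kappa^{2p}v^{2q-2}|\nabla v|^{2p}$. Letting $\tau\to0$, we get
\[
\frac{2q^2(1-2q)}{p\,\kappa^{2p}}\int|\nabla u|^{2p}\leq\int_{\partial\Omega}\Big(H_f-\frac{2q^2}{p}|\nabla v|\Big)|\nabla v|^{2q}.
\]
The coefficient on the left tends to $1/2$ as $p\to1$. The integrand on the right is positive only where $|\nabla v|\leq C_\Omega q^{-2}$, and $(C_\Omega q^{-2})^{2q}\to1$. Hence
\[
\limsup_{p\to1}\int|\nabla u|^{2p}\leq2\int_{\partial\Omega}(H_f)_+.
\]
Finally, $\int|\nabla u|^p=\kappa^pc_p/q\leq2c_p$ by \eqref{eq:flux}. Since $u\to0$ at infinity, truncation and the H\"older inequality give
\[
\Cp(\Omega)\leq\int|\nabla u|^2\leq(2c_p)^\kappa\Big(\int|\nabla u|^{2p}\Big)^{1-\kappa}.
\]
We conclude by letting $p\to1$.
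\end{proof}

\subsection{Minimal sets}
For a smooth function $u$ and a unit vector $e$, we set
\[
\cM_eu:=\Delta_fu-\Hess u(e,e),\qquad\cM u:=\min_{|e|=1}\cM_eu.
\]
The operator $\cM$ is superadditive, and $\cM(\chi\circ u)\geq\chi'(u)\cM u$ for convex non-decreasing $\chi$.

Let $K$ be a compact set, possibly empty. A compact set $Z$ is said to be \textit{minimal outside $K$} if $\cM u(z)\leq0$ whenever $z\in Z\setminus K$, $u$ is smooth near $z$, and $u|_Z$ has a local maximum at $z$. This is a weighted version of a notion of White \cite{Wh}. Along an $f$-minimal hypersurface, $\cM_\nu u$ is the intrinsic weighted Laplacian of $u$. Hence a compact immersed $f$-minimal hypersurface with boundary in $K$ is minimal outside $K$. If $Z$ is minimal outside $K$, then so is $Z\cup K$.

We say that $M$ has the \textit{hull property} if
\begin{enumerate}
\item[(H1)] no non-empty compact set is minimal outside $\emptyset$;
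\item[(H2)] for each compact $K$, there is a compact $K'\supset K$ containing every compact set that is minimal outside $K$.
\end{enumerate}

We begin with a comparison of Frankel type. Recall that $d_Z$ is locally semiconcave on $M\setminus Z$. Thus it is twice differentiable almost everywhere, and the singular part of its Hessian is non-positive.

\begin{lem}\label{lem:dist}
Let $Z\neq\emptyset$ be minimal outside $K$. Then $\Delta_fd_Z\leq0$ on $\{0<d_Z<d_K\}$, both almost everywhere and in the sense of distributions.
\end{lem}
\begin{proof}
Let $d_Z$ be twice differentiable at a point $x$ of this set. Let $\gamma:[0,\ell]\to M$ be a unit speed shortest geodesic from $Z$ to $x$. Then $z:=\gamma(0)\notin K$. For $\delta>0$, take a smooth $\psi\leq d_Z$ near $x$ with $\psi(x)=\ell$ and $\Hess\psi=\Hess d_Z-\delta g$ at $x$. Let $P_t$ be the parallel transport along $\gamma$. For $y=\exp_zw$ near $z$, let $L(y)$ be the length of $t\mapsto\exp_{\gamma(t)}P_tw$, and set
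\[
u(y):=\psi(\exp_xP_\ell w)-L(y).
\]
Then $u\leq0$ on $Z$ near $z$, and $u(z)=0$. The variation formulas for length show that, at $z$,
\[
\nabla u=\gamma',\qquad\Hess u(\gamma',\gamma')=-\delta,\qquad\Delta_fu=\Delta_f\psi(x)+\int_0^\ell\Ric_f^\infty(\gamma',\gamma')\,\d t.
\]
We apply the minimality to $u+\Lambda u^2/2$. It gives a unit vector $e$ with $\cM_eu+\Lambda(1-\langle e,\gamma'\rangle^2)\leq0$. Letting $\Lambda\to+\infty$, we obtain $\cM_{\gamma'}u\leq0$. Hence $\Delta_fd_Z(x)\leq(n-1)\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{prop}\label{prop:hull}
If $M$ is non-parabolic, then it has the hull property.
\end{prop}
\begin{proof}
Let $Z\supset K$ be non-empty and minimal outside $K$. We first show
\begin{equation}\label{eq:capZ}
\Cp(\{d_Z\leq1/2\})\leq2(N-1)\,m_f(\{d_K\leq2\}).
\end{equation}
We mollify $d_Z$ in finitely many charts covering $\{1/2\leq d_Z\leq3\}$, and glue by a partition of unity. This gives functions $\rho_j\to d_Z$, uniformly on $M$. On $\{1/2<d_Z<3\}$ they are smooth, satisfy $|\nabla\rho_j|\leq C$ and $\Hess\rho_j\leq Cg$ with $C$ independent of $j$, and their first two derivatives converge to those of $d_Z$ almost everywhere. We apply Proposition \ref{prop:cap} to $\{\rho_j\leq t\}$ for regular values $t\in(1,2)$. With $\nu_j:=\nabla\rho_j/|\nabla\rho_j|$, the coarea formula gives
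\[
\Cp(\{d_Z\leq1/2\})\leq2\int_{\{1<\rho_j<2,\ \nabla\rho_j\neq0\}}(\cM_{\nu_j}\rho_j)_+.
\]
The integrand is uniformly bounded, and converges almost everywhere to $(\Delta_fd_Z)_+$. On $\{1\leq d_Z\leq2\}$, this limit is at most $N-1$, and by Lemma \ref{lem:dist} it vanishes unless $d_Z=d_K$. This proves \eqref{eq:capZ}. For $K=\emptyset$, \eqref{eq:capZ} contradicts Lemma \ref{lem:mean}, and hence (H1) holds.

We next bound $\Cp(Z)$ from below (cf. the area estimate of Ding \cite{Di}). Let $z\in Z$ be such that $K\subset B_{R/2}$ for $R:=|z|$, and set $r:=R/4$. Then $d_Z<d_K$ on $B_r(z)$. Let $\varphi$ be a test function for $\Cp(Z)$, and set
\[
\zeta:=(r-2d_Z-d_z)_+.
\]
The function $(1-\varphi)\zeta$ has compact support in $B_r(z)\setminus Z$. Therefore Lemma \ref{lem:dist} gives $\int\langle\nabla((1-\varphi)\zeta),\nabla d_Z\rangle\geq0$. Now $\zeta>0$ on $B_{r/3}(z)$, and $\langle\nabla\zeta,\nabla d_Z\rangle\leq-1$ almost everywhere on $\{\zeta>0\}\setminus Z$. It follows that
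\[
\int_{B_{r/3}(z)}(1-\varphi)\leq r\int_{B_r(z)}|\nabla\varphi|.
\]
Since $m_f(B_{r/3}(z))\geq cV(2R)$, Lemma \ref{lem:mean} yields $1\leq C\eps(2R)\Cp(Z)^{1/2}$, with $C$ independent of $Z$. Together with \eqref{eq:capZ}, this bounds $R$ independently of $Z$. Hence (H2) holds.
\end{proof}

We also need a criterion that applies to parabolic manifolds. Suppose that $M$ has one end. Let $E_\rho$ be the unbounded component of $M\setminus\overline{B_\rho}$, and set $F_\rho:=\partial E_\rho$. We call the end \textit{narrow} if $\liminf_{\rho\to\infty}\rho^{-1}\diam F_\rho=0$, and \textit{wide} otherwise; the diameter is measured in $M$. We call it \textit{cylindrical} if the complement of some compact set is isometric to the product of a half-line and a closed manifold. The following argument is modeled on the splitting theorem of Kasue \cite{Ka}.

\begin{prop}\label{prop:narrow}
If $M$ has one end, which is narrow and not cylindrical, then it has the hull property.
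\end{prop}
\begin{proof}
Let $Z\supset K$ be non-empty and minimal outside $K$. A \textit{$Z$-ray} is a unit speed ray $\gamma$ with $d_Z(\gamma(t))=t$. Such a ray exists since $Z$ is compact. We claim that some $Z$-ray starts in $K$.

Suppose not. Let $b:=\lim_{t\to\infty}(t-d_{\gamma(t)})$ for a $Z$-ray $\gamma$. Then $\Delta_fb\geq0$ and $b\leq d_Z$. The set $A:=\{b=d_Z>0\}$ is non-empty and closed in $M\setminus Z$. For $x\in A$, any shortest geodesic from $Z$ to $x$, followed by a ray asymptotic to $\gamma$, is a $Z$-ray. Hence $d_Z(x)<d_K(x)$. By Lemma \ref{lem:dist} and the strong maximum principle for $d_Z-b$, the set $A$ is open. On $A$, the function $b$ is smooth with $\Delta_fb=0$ and $|\nabla b|=1$, so the Bochner formula gives $\Hess b=0$. The flow of $\nabla b$ identifies $A$ with the product of $(0,+\infty)$ and the compact set $A\cap\{b=1\}$. Thus the end is cylindrical, a contradiction.

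The claim implies (H1). Let $K\subset B_a$, and choose $\rho$ with $\diam F_\rho<\rho-a$. A $Z$-ray from $K$ meets $F_\rho$ at a point where $d_Z\geq\rho-a$. Hence $Z\cap F_\rho=\emptyset$. Then $Z\cap E_\rho$ is compact and minimal outside $\emptyset$, so it is empty. Thus (H2) holds with $K':=M\setminus E_\rho$.
\end{proof}

\subsection{Construction of the exhaustion}
We use a Hahn-Banach argument in the manner of Harvey-Lawson \cite{HL}.

\begin{prop}\label{prop:dual}
If $M$ has the hull property, then there is a proper Morse function $u\geq0$ with $\cM u>0$. Its critical points have index at most $n-2$.
\end{prop}
\begin{proof}
Let $K$ and $D$ be non-empty compact sets, and let $x\notin K'$. We claim that some $u\in C^\infty(M)$ satisfies $\cM u>0$ on $D$ and $u(x)>\max_Ku$.

Suppose not. Let $SD$ be the set of unit vectors over $D$. The pairs $(\cM_eu,\,u(x)-u|_K)$ form a subspace of $C(SD\sqcup K)$ containing no strictly positive function. Hence there are non-negative measures $\mu_1$ on $SD$ and $\mu_2$ on $K$, not both zero, such that
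\begin{equation}\label{eq:HB}
\int_{SD}\cM_eu\,\d\mu_1+\int_K(u(x)-u)\,\d\mu_2=0\quad\text{for all }u\in C^\infty(M).
\end{equation}

We show that the projection $Z\subset D$ of $\operatorname{supp}\mu_1$ is minimal outside $\operatorname{supp}\mu_2$. Otherwise, some $u|_Z$ has a local maximum at a point $z\notin\operatorname{supp}\mu_2$ with $\cM u(z)>0$. After a perturbation, the maximum is strict and $u(z)=0$. Let $\zeta\geq0$ be a cutoff function equal to $1$ near $z$, with small support. Let $\chi$ be smooth and convex, zero on $(-\infty,-\delta]$ and strictly increasing afterwards. If $\delta$ is small, then $\tilde u:=\zeta\,\chi(u)\geq0$ vanishes on $\operatorname{supp}\mu_2$, and satisfies $\cM\tilde u\geq0$ on $Z$ and $\cM\tilde u(z)>0$. This contradicts \eqref{eq:HB}.

Therefore $Z\subset K'$, and $x\notin Z\cup K$. Inserting a bump function at $x$ into \eqref{eq:HB}, we see $\mu_2=0$. Then $Z$ is non-empty and minimal outside $\emptyset$, contrary to (H1). The claim is proved.

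Take an exhaustion by non-empty compact sets $K_j$, $j\geq1$, with $K_j'\subset\Int K_{j+1}$. Set $S_j:=K_{j+2}\setminus\Int K_{j+1}$. We apply the claim with $K=K_j$, $D=K_{j+2}$ and $x\in S_j$, compose with convex functions as above, and add finitely many of the results. This gives $u_j\geq0$ such that
\[
u_j=0\text{ on }K_j,\qquad\cM u_j\geq0\text{ on }K_{j+2},\qquad u_j>0\text{ and }\cM u_j>0\text{ on }S_j.
\]
The claim also gives $u_0\geq1$ with $\cM u_0>0$ on $K_2$. Choose $a_j>0$ inductively so large that $w_j:=u_0+\sum_{i=1}^ja_iu_i$ satisfies $\cM w_j>0$ on $K_{j+2}$ and $w_j\geq j$ on $S_j$. The locally finite sum $u:=\lim w_j$ is proper, and $\cM u>0$. These properties are open in the strong $C^2$ topology, so we may take $u$ to be Morse. At a critical point, the sum of the $n-1$ smallest eigenvalues of $\Hess u$ is positive. Hence the index is at most $n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exh}]
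Combine Propositions \ref{prop:hull} and \ref{prop:dual}.
\end{proof}

\section{Classification in dimension three}\label{sec:3D}
We refer to \cite{He}, \cite{Ja} for standard three-manifold topology. Until Subsection \ref{subsec:end}, we assume that \textit{$n=3$, $M$ is orientable, and its universal cover contains no line}. Our goal is the following:

\begin{prop}\label{prop:main}
$M$ is diffeomorphic to $\R^3$ or $\R^2\times\Sph^1$.
\end{prop}

\subsection{Reduction}
The first step is classical (cf. \cite{SY}).
\begin{lem}\label{lem:top}
$M$ is irreducible, aspherical and has one end. Every finitely generated subgroup of $\pi_1(M)$ is trivial or infinite cyclic, and $H_2(M;\Z_2)=0$.
\end{lem}
\begin{proof}
No cover of $M$ contains a line, so every cover has one end. A connected closed orientable surface embedded in a cover must separate, since otherwise the dual infinite cyclic cover has at least two ends. It therefore bounds a compact domain. Hence $H_2(\,\cdot\,;\Z)$ vanishes for every cover. It follows that $M$ is aspherical, and that $\pi_1(M)$ is torsion free and contains no $\Z^2$. By the resolution of the Poincar\'e conjecture, $M$ is irreducible.

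By the volume comparison and Milnor's argument \cite{Mi}, finitely generated subgroups of $\pi_1(M)$ have polynomial growth. They are virtually nilpotent by \cite{Gr1}, and hence cyclic. Since group homology commutes with direct limits, $H_2(M;\Z_2)=0$.
\end{proof}

In particular, every closed connected surface embedded in $M$ bounds a compact domain and is orientable. We call a compact connected smooth domain $D$ \textit{full} if $M\setminus D$ is connected. A full domain is irreducible, and hence aspherical. Since $H_3(M,D;\Z_2)=0$, it satisfies $H_2(D;\Z_2)=0$. Consequently, $\partial D$ is connected.

\begin{lem}\label{lem:reduce}
Proposition \ref{prop:main} holds if $M$ is non-parabolic, or if its end is narrow.
\end{lem}
\begin{proof}
If the end is cylindrical, then $M$ is the interior of a compact irreducible manifold whose fundamental group is trivial or $\Z$. This is a ball or a solid torus.

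Otherwise, Propositions \ref{prop:hull}, \ref{prop:narrow} and \ref{prop:dual} give a proper Morse function $u\geq0$ with indices $0$ and $1$ only. For regular values $t_j\nearrow+\infty$, let $M_j$ be the component of $\{u\leq t_j\}$ containing $o$. It is a handlebody, and $\pi_1(M_j)$ is a free factor of $\pi_1(M_{j+1})$. By Lemma \ref{lem:top}, the genus is eventually constant and at most one. From then on, the new $0$- and $1$-handles cancel in pairs, and $M_{j+1}$ is obtained from $M_j$ by adding a collar.
\end{proof}

From now on, we assume that \textit{$M$ is parabolic and its end is wide}.

\subsection{Local topology of a wide end}
\begin{lem}\label{lem:full}
For each $\delta\in(0,1)$ there is $\eps>0$ with the following property. If $r$ is large and $|x|\leq r$, then some full domain $D$ satisfies $B_{\eps r}(x)\subset D\subset B_{\delta r}(x)$.
\end{lem}
\begin{proof}
We take a compact connected domain between $B_{\eps r}(x)$ and $B_{2\eps r}(x)$, and fill in the bounded components of its complement. It suffices to find $\eps<\delta/2$ such that every bounded component of $M\setminus\overline{B_{2\eps r}(x)}$ lies in $B_{\delta r}(x)$.

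If this is impossible, there are $\eps_i\to0$, $r_i\to+\infty$, points $x_i$ with $|x_i|\leq r_i$, and such components $W_i$ containing points $y_i$ with $d(x_i,y_i)=\delta r_i$. We pass to an asymptotic cone $M_\infty$ in which $x_i\to x$ and $y_i\to y\neq x$, and in which $W_i$ and $M\setminus W_i$ converge to closed sets $W$ and $W'$. Every path leaving $W_i$ meets $\overline{B_{2\eps_ir_i}(x_i)}$. Hence $W\cap W'=\{x\}$, while $W\cup W'=M_\infty$. Also, $W_i$ is disjoint from $E_{2r_i}\cup F_{2r_i}$, so $W'$ is unbounded.

A fixed geodesic from $y$ to $x$, followed by any geodesic from $x$ to a point of $W'$, is a geodesic. By (A1), $W'$ is a half-line issuing from $x$. Since $d(o,x)\leq1$, it contains exactly one point at distance $2$ from $o$. Thus $\diam F_{2r_i}=o(r_i)$, which is impossible for a wide end.
\end{proof}

In particular, there is $\Lambda_0>1$ such that for all large $r$ we can choose a full domain $D(r)$ with
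\[
B_r\subset D(r)\subset B_{\Lambda_0r}.
\]

\begin{lem}\label{lem:cyclic}
There is $\eps_0\in(0,1/10)$ such that, for large $|x|$, the image of $\pi_1(B_{4\eps_0|x|}(x))$ in $\pi_1(B_{|x|/2}(x))$ is cyclic.
\end{lem}
\begin{proof}
Let $r:=|x|$, and let $\lambda$ be as in Proposition \ref{prop:Margulis}. Lemma \ref{lem:full} gives constants $\eps_1,\eps_2>0$ and full domains with
\[
B_{\eps_1r}(x)\subset D_1\subset B_{\lambda\eps_2r}(x)\subset B_{\eps_2r}(x)\subset D_2\subset B_{r/2}(x).
\]
Let $\Gamma_1$ be the image of $\pi_1(B_{\lambda\eps_1r}(x))$ in $\pi_1(D_1)$, and let $\Gamma_2$ be the image of $\pi_1(D_1)$ in $\pi_1(D_2)$. Both are finitely generated, virtually nilpotent and of cohomological dimension at most two. Hence each is trivial, $\Z$, $\Z^2$ or the Klein bottle group. It suffices to show that the image of $\Gamma_1$ in $\Gamma_2$ is cyclic.

Suppose not. Then $\Gamma_1$ contains $\Z^2$ and injects into $\Gamma_2$. Let $D'\to D_1$ be the cover given by a subgroup $\Z^2\subset\Gamma_2$ of index at most two. There are homomorphisms $\Z^2\to\pi_1(D')\to\Z^2$ whose composition is injective. Since $D'$ is aspherical, $H_2(D';\mathbb{Q})\neq0$. However, $H_2(D_1;\Z_2)=0$ and the transfer sequence give $H_2(D';\Z_2)=0$. This is a contradiction.
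\end{proof}

\subsection{Existence of short loops}
We further assume that \textit{$M$ is not diffeomorphic to $\R^3$}. By Brown's theorem \cite{Br}, there is a full domain $K\ni o$ that lies in no embedded three-ball. Then $X:=M\setminus K$ is irreducible. Hence it is aspherical, and $\pi_1(X)$ is torsion free. Let $\omega\in H^2(X;\Z_2)$ be the intersection number with a proper arc from $K$ to infinity. For a closed connected surface $T\subset X$, we have $\omega(T)=1$ if and only if the compact domain bounded by $T$ contains $K$. In particular, $\omega$ vanishes on spheres.

For large $|x|$, we define
\[
\sigma(x):=|x|^{-1}\inf\{\text{length of }c\ :\ c\text{ is a non-contractible loop in }X\text{ at }x\}.
\]
We write $A[a,b]:=\{a\leq|x|\leq b\}$.

\begin{lem}\label{lem:Harnack}
For all $\Lambda>1$ and $\eps>0$, there is $\delta>0$ such that the following holds for large $r$. If $\sigma<\delta$ at some point of $A[r/\Lambda,\Lambda r]$, then $\sigma<\eps$ at all of its points.
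\end{lem}
\begin{proof}
If $\sigma(x)<1/20$ and $d(x,y)<|x|/20$, then Lemma \ref{lem:pack} with $U=X$ gives $\sigma(y)\leq C\sigma(x)^{1/N}$. Set $r':=r/(\Lambda\Lambda_0)$. Any two points of $A[r/\Lambda,\Lambda r]$ are joined by a path in $A[r',\Lambda r]$, since minimal geodesics from them to $o$ meet the connected surface $\partial D(r')$. By the volume comparison, this annulus is covered by a bounded number of balls of radius $r'/100$. Hence it suffices to iterate the above inequality a bounded number of times.
\end{proof}

To find one point where $\sigma$ is small, we need a dimension estimate. Note that we have no control on the Riemannian volume of $B_r$.

\begin{lem}\label{lem:dim}
If $r_i\to+\infty$ and $V(r_i)/r_i^3\to0$, then every asymptotic cone along $r_i$ has essential dimension at most two.
\end{lem}
\begin{proof}
For $\eta\in(0,1)$, let $M_\eta$ be the set of points $\gamma(t)$, where $\gamma$ is a unit speed geodesic from $o$ that is minimal on $[0,(1+\eta)t]$. Let $J$ be the Riemannian volume density in polar coordinates, and let $J_f:=\e^{-f}J$. Since $J_f/t^{N-1}$ is non-increasing along minimal geodesics,
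\begin{equation}\label{eq:most}
m_f(B_r\setminus M_\eta)\leq N\eta V(r).
\end{equation}
For $j:=\log J$ and $w:=\log J_f$, the Riccati equation gives
\[
w''\leq-\frac{(w')^2}{N-1},\qquad -tw''\geq\frac{t(j')^2}{2}\geq2j'-\frac2t.
\]
The first inequality implies $tw'(t)\geq-(N-1)/\eta$ at points of $M_\eta$. Integrating the second from a fixed small radius, we get $2j-2\log t\leq w-tw'+C$. Hence $J^2\leq C_\eta t^2J_f$ on $M_\eta$, and the Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:vol}
v_g(B_r\cap M_\eta)\leq C_\eta(r^3V(r))^{1/2}.
\end{equation}

Suppose that the essential dimension is at least three. Take $\Phi$ as in (A3), with $\delta$ small, and write $r=r_i$. The constants below are independent of $i$. By \eqref{eq:most}, for a small fixed $\eta$ there is $G\subset B_{sr}(x_i)\cap M_\eta$ with $m_f(G)\geq cV(r)$, on which $|\det\d\Phi|\geq1/2$. Let $\chi\geq0$ be a cutoff function with compact support in $B_{2sr}(x_i)$, equal to $1$ on $B_{sr}(x_i)$, with $|\nabla\chi|\leq C/r$. Consider the matrix-valued measure
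\[
S_{ab}:=\Phi_*\big(\chi\langle\nabla\Phi_a,\nabla\Phi_b\rangle\,m_f\big)
\]
on $\R^3$. Since $\Delta_f\Phi=0$, its divergence is $\Phi_*(\langle\nabla\chi,\nabla\Phi_a\rangle m_f)$, which has mass at most $CV(r)/r$.

Serre's inequality \cite{Se} states that
\[
\int_{\R^3}(\det S)^{1/2}\,\d y\leq C\Big(\int_{\R^3}|\Div S|\,\d y\Big)^{3/2}
\]
for smooth compactly supported fields of positive semidefinite symmetric matrices. By mollification and Fatou's lemma, it holds for our $S$, with the absolutely continuous part on the left. By the area formula, this part at $y$ dominates the sum of $\chi\e^{-f}|\det\d\Phi|^{-1}\,\d\Phi\,\d\Phi^{T}$ over the regular points of $\Phi^{-1}(y)$. Since $\det^{1/2}$ is superadditive on such matrices, the area formula gives
\[
\int(\chi\e^{-f})^{3/2}|\det\d\Phi|^{1/2}\,\d v_g\leq C(V(r)/r)^{3/2}.
\]
From this and \eqref{eq:vol}, we obtain
\[
cV(r)\leq\Big(\int_G\e^{-3f/2}\,\d v_g\Big)^{2/3}v_g(G)^{1/3}\leq CV(r)\Big(\frac{V(r)}{r^3}\Big)^{1/6}.
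\]
This is impossible for large $i$.
\end{proof}

\begin{prop}\label{prop:short}
We have $\liminf_{|x|\to\infty}\sigma(x)=0$.
\end{prop}
\begin{proof}
If $\pi_1(M)$ is non-trivial, then Lemma \ref{lem:pack} with $U=M$ and a fixed loop at $o$ gives $\sigma(y)\leq C|y|^{-1/N}$ for large $|y|$.

In the remaining case we use a nerve argument, as in Gromov's proof of the systolic inequality (cf. \cite{CMS}). Suppose that $\sigma\geq c>0$ outside a compact set. Since $M$ is parabolic, there are $r_i\to+\infty$ with $V(r_i)/r_i^3\to0$. By Lemma \ref{lem:dim} and (A2), a subsequence has an asymptotic cone of covering dimension at most two.

Fix $\eta>0$ much smaller than $c$ and $1$, and set $Y:=D(2\Lambda_0r_i)\setminus\Int D(r_i)$. For large $i$, we can transfer a fine cover from the cone to $Y$. We obtain a finite open cover of $Y$ of multiplicity at most three, by sets of diameter less than $\eta r_i$. Let $P$ be its nerve, and let $\varpi:Y\to P$ be given by a partition of unity.

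We send each vertex of $P$ to a point of the corresponding set, and each edge to a minimal geodesic. Loops at points of $Y$ of length less than $cr_i$ are contractible in $X$. Hence this map extends to $\psi:P\to X$, and $\psi\circ\varpi$ induces the same map on $\pi_1$ as the inclusion. Since $X$ is aspherical, the two maps are homotopic. Thus $\omega|_Y$ is pulled back from $P$.

Let $\beta\in H^1(Y,\partial Y;\Z_2)$ be the coboundary of the indicator function of $\partial D(r_i)$. It is dual to this surface, so $\omega\cup\beta\neq0$. The two components of $\partial Y$ are at distance at least $r_i$, and are mapped into disjoint subcomplexes $P_0$ and $P_1$. Hence $\beta$ is pulled back from $(P,P_0\cup P_1)$, and so is $\omega\cup\beta$. This contradicts $\dim P\leq2$.
\end{proof}

\subsection{Exhaustion by solid tori}
We call $x$ \textit{thin} if $\sigma(x)<\eps_0$, and if $|x|$ is so large that Lemma \ref{lem:cyclic} applies and $B_{|x|/2}(x)\subset X$. A \textit{short loop} at $x$ is a non-contractible loop in $X$ of length less than $\eps_0|x|$.

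\begin{lem}\label{lem:normal}
Let $A$ be a compact connected submanifold consisting of thin points, and let $c$ be a short loop at one of them. Let $Y\subset X$ be a connected three-dimensional submanifold containing $B_{|x|/2}(x)$ for all $x\in A$. Then for some $a\neq0$, the image of $\pi_1(A)$ in $\pi_1(Y)$ normalizes the infinite cyclic group $\langle c^a\rangle$.
\end{lem}
\begin{proof}
Suppose that $x,y\in A$ are joined by an arc of length less than $\eps_0|x|$. Short loops at $x$ and $y$ lie in $B_{4\eps_0|x|}(x)$ and have infinite order. By Lemma \ref{lem:cyclic}, they have a common non-zero power in $\pi_1(Y)$, where the base points are identified along the arc. Subdividing a loop $h$ in $A$, we obtain $hc^kh^{-1}=c^l$ with $k,l\neq0$. In the fundamental group of an orientable three-manifold, such a relation for an element $c$ of infinite order forces $|k|=|l|$ (Shalen \cite{Sha}). Since $\pi_1(A)$ is finitely generated, the assertion follows.
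\end{proof}

Set $\Lambda_1:=8\Lambda_0^3$.

\begin{lem}\label{lem:torus}
Let $r$ be large, and suppose that all points of $A[r,\Lambda_1r]$ are thin. Then there is a solid torus $U(r)$ with $B_r\subset U(r)\subset B_{\Lambda_1r}$.
\end{lem}
\begin{proof}
Set $F:=\partial D(4\Lambda_0r)$ and $Y:=D(8\Lambda_0^2r)\setminus\Int D(r)$. Since $D(r)$ lies in no ball, $Y$ is irreducible, and hence aspherical. Lemma \ref{lem:normal} applies to $F$ and $Y$.

We compress $F$ in $Y$ as long as possible. Some component $T$ of the result has $\omega(T)=1$, so it is not a sphere. Its fundamental group injects into $\pi_1(Y)$, and is conjugate into the image of $\pi_1(F)$. Thus it normalizes an infinite cyclic subgroup. If $T$ had genus at least two, then $\pi_1(T)$ would meet this subgroup trivially. Then $\pi_1(Y)$ would contain the product of $\Z$ and a closed surface group, which has cohomological dimension three. Hence $T$ is a torus.

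The compact domain $U(r)$ bounded by $T$ contains $D(r)$ and lies in $D(8\Lambda_0^2r)$. By Lemma \ref{lem:top}, $T$ is compressible in $M$. Therefore it bounds a solid torus or lies in a ball. In the latter case, the ball would contain $U(r)\supset K$. Hence $U(r)$ is a solid torus.
\end{proof}

\begin{lem}\label{lem:cable}
Let $r$ be large and $R\geq8\Lambda_1r$, and suppose that all points of $A[r,\Lambda_1R]$ are thin. Set $Y:=U(R)\setminus\Int U(r)$. Then the maps $\pi_1(Y)\to\pi_1(X)$ and $\pi_1(U(r))\to\pi_1(U(R))$ are injective. Moreover, $Y$ is Seifert fibered over an annulus with at most one cone point, and it is a product if and only if the second map is surjective.
\end{lem}
\begin{proof}
The two tori of $\partial Y$ are incompressible in $X$, since a compression would give a sphere with $\omega=1$. Hence $\pi_1(Y)$ injects into $\pi_1(X)$. A short loop at a point with $|x|=4\Lambda_1r$ lies in $Y$. By Lemma \ref{lem:normal}, applied to the pair $Y\subset X$, the group $\pi_1(Y)$ has an infinite cyclic normal subgroup. Now $Y$ is compact, orientable and irreducible, with non-empty boundary. It is thus Seifert fibered by the theorem of Waldhausen, Gordon-Heil and Jaco-Shalen (see \cite[Chapter VI]{Ja}).

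The base orbifold is orientable, since $M$ contains no embedded Klein bottle. Let $O$ be obtained from it by attaching a disc to the boundary circle under $\partial U(r)$. The orbifold fundamental group of $O$ is the quotient of $\pi_1(Y)$ by the normal closure of $\pi_1(\partial U(r))$. By van Kampen's theorem, it is the cokernel of $\pi_1(U(r))\to\pi_1(U(R))=\Z$, and hence is cyclic. Since $O$ is orientable with one boundary circle, it is a disc with at most one cone point. The cokernel is therefore finite, and is trivial exactly when there is no cone point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:reduce}, we may work under all the assumptions made above. We first show that thinness spreads outward. Namely, there is $\Lambda_2\geq100\Lambda_1$ with the following property: if $r$ is large, $R\geq\Lambda_2r$ and $A[r,\Lambda_1R]$ consists of thin points, then so does $A[r,2\Lambda_1R]$.

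By Lemma \ref{lem:cable}, the ball $B_{\Lambda_1r}\supset U(r)$ carries a loop that is not contractible in $U(R)$. The group $\pi_1(B_{\Lambda_1r},o)$ is generated by loops of length at most $3\Lambda_1r$, so one of these has infinite order in $\pi_1(U(R))$. We apply Lemma \ref{lem:pack} in $\Int U(R)$, with $s=R/10$ and $\delta=30\Lambda_1/\Lambda_2$. At a point $y$ with $|y|=R/20$, it gives a loop of length at most $\delta^{1/N}R$ that is not contractible in $U(R)$. If $\Lambda_2$ is large, then this loop lies in $U(R)\setminus U(r)$. By Lemma \ref{lem:cable}, it is not contractible in $X$. Hence $\sigma(y)\leq20\delta^{1/N}$. For large $\Lambda_2$, Lemma \ref{lem:Harnack} shows that all points of $A[R/20,2\Lambda_1R]$ are thin, as desired.

By Proposition \ref{prop:short} and Lemma \ref{lem:Harnack}, there is an arbitrarily large $r$ such that $A[r,\Lambda_1\Lambda_2r]$ consists of thin points. By induction, every point outside $B_r$ is thin. Hence the solid tori $U_k:=U((8\Lambda_1)^kr)$ are defined for all $k\geq0$, and exhaust $M$.

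Suppose that $U_i\setminus\Int U_{i-1}$ is not a product, and let $k>i$. By Lemma \ref{lem:cable}, $U_k\setminus\Int U_0$ is Seifert fibered over an annulus with one cone point. Every incompressible torus in it is isotopic to a vertical one, and hence is boundary parallel. The torus $\partial U_i$ is not parallel to $\partial U_0$, since $\pi_1(U_0)\to\pi_1(U_i)$ is not surjective. Thus it is parallel to $\partial U_k$, and $\pi_1(U_i)\to\pi_1(U_k)$ is surjective. It follows that all but at most one of the shells $U_k\setminus\Int U_{k-1}$ are products. Therefore $M$ is diffeomorphic to $\R^2\times\Sph^1$.
\end{proof}

\subsection{Conclusion and sharpness}\label{subsec:end}
We now drop the standing assumptions.

\begin{proof}[Proof of Theorem \ref{thm:3D}]
If the universal cover $\widetilde M$ contains a line, then (1) holds. Assume that it does not. If $M$ is compact, then so is $\widetilde M$, and (2) follows from the work of Perelman (see \cite{MT}). If $M$ is non-compact and orientable, then (3) is Proposition \ref{prop:main}.

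Let $M$ be non-compact and non-orientable. Proposition \ref{prop:main} applies to its orientation cover. Hence $M$ is aspherical and $P^2$-irreducible, and $\pi_1(M)$ is non-trivial, torsion free and virtually cyclic. Thus $\pi_1(M)=\Z$. By Tucker \cite{Tu}, an open $P^2$-irreducible three-manifold is the interior of a compact manifold if and only if every component of the complement of every compact polyhedron has finitely generated fundamental group. This condition passes from the double cover to $M$. The resulting compact manifold is a solid Klein bottle, and (3) holds.

It remains to find a metric of non-negative sectional curvature. This is clear in the cases (2) and (3). In the case (1), $M$ is flat if $\Sigma$ contains a line. Otherwise, the deck transformations preserve the splitting. It then suffices to give $\Sigma$ a complete metric of constant non-negative curvature that is invariant under its isometry group $I$.

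If $\Sigma$ is a sphere, then $I$ is a compact group of conformal maps, so it is conjugate into $O(3)$. If $\Sigma$ is a plane, we identify it conformally with the Euclidean or hyperbolic plane. An orientation preserving element of $I$ without fixed points would give a complete cylinder as a quotient, and hence a line in $\Sigma$. Thus the orientation preserving elements form a group of rotations, which must have a common fixed point. Then $I$ also has a fixed point, and acts as a subgroup of $O(2)$. It therefore preserves a complete flat metric.

Finally, $\pi_1(M)$ is finitely generated by the soul theorem.
\end{proof}

The following example is a weighted analogue of the four-dimensional one of Nabonnand \cite{Na}.

\begin{prop}\label{prop:example}
Let $N\in(3,+\infty)$ and $0<\alpha<(N-3)/(N-1)$. In polar coordinates $(r,\phi)$ on $\R^2$ and the coordinate $\theta$ on $\Sph^1$, set
\[
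g:=\d r^2+(1+r^2)^{-\alpha}(r^2\d\phi^2+\d\theta^2),\qquad f:=-\alpha\log(1+r^2).
\]
Then $(\R^2\times\Sph^1,g,f)$ is complete with $\Ric^N_f>0$, and each plane $\R^2\times\{\theta\}$ is $f$-area-minimizing.
\end{prop}
\begin{proof}
The metric is smooth and complete. Write $g=\d r^2+a^2\d\phi^2+h^2\d\theta^2$, so that $ah\e^{-f}=r$. The tensor $\Ric_f^N$ is diagonal. Its eigenvalues in the directions of $\phi$ and $\theta$ are
\[
-\frac1r\Big(\frac{ra'}{a}\Big)'=-\frac1r\Big(\frac{rh'}{h}\Big)'=\frac{2\alpha}{(1+r^2)^2}>0.
\]
The radial eigenvalue is
\[
\frac1{r^2}-\Big(\frac{a'}a\Big)^2-\Big(\frac{h'}h\Big)^2-\frac{(f')^2}{N-3}=\frac{2\alpha}{1+r^2}\Big(1-\alpha\,\frac{N-1}{N-3}\,\frac{r^2}{1+r^2}\Big)>0.
\]
The unit vector field $h^{-1}\partial_\theta$ has vanishing weighted divergence, and hence calibrates the planes.
\end{proof}

\begin{rem}
In this example, $\Ric^1_f\geq\Ric^\infty_f>0$ and $f\leq0$. The manifold is not contractible, and its universal cover contains no line. Hence the lower bound on $f$ cannot be removed from \cite[Theorem 3]{Liu2}, nor from \cite[Proposition 3.4 and Theorem 3.5]{FS}. It cannot even be relaxed to $f\geq-\eps\log(1+|x|)$ for any $\eps>0$.
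\end{rem}

\end{document}
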